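\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation and remark}[theorem]{Notation and Remark}
\newtheorem{definition and remark}[theorem]{Definition and Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}

\begin{document}

\begin{center}
{\Large\bf General complete intersections and the Lefschetz properties\\[1ex]
for arbitrary weights and characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quote}
{\footnotesize
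{\sc Abstract.}
Let $S$ be a polynomial ring over an infinite field of any characteristic. The variables have arbitrary positive weights, one of which is $1$. Let $A$ be the Artinian complete intersection defined by general forms of sufficiently divisible degrees. We prove the following.
\begin{itemize}
\item[1.] $A$ has the weak Lefschetz property.
\item[2.] $A$ has the strong Lefschetz property if and only if its Hilbert function is unimodal. An explicit condition on the weights and degrees decides when this happens.
\item[3.] For the standard grading, all degrees are allowed. Hence Fr\"oberg's conjecture for $n+1$ forms in $n$ variables holds in every characteristic.
\item[4.] In characteristic zero, general symmetric forms of sufficiently divisible degrees define a complete intersection with the strong Lefschetz property.
\end{itemize}
}
\end{quote}

\section{Introduction}

The theory of the Lefschetz properties rests on a theorem of Stanley \cite{St} and Watanabe \cite{Wa} (see also \cite{RRR}). For the standard grading and in characteristic zero, a monomial complete intersection has the strong Lefschetz property (SLP). Therefore so does a general complete intersection of any given degrees.

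Harima and Watanabe \cite{HW} carried much of the theory over to non-standard gradings. They showed that the ring of symmetric polynomials modulo power sums of consecutive degrees has the SLP, and they used this to obtain new standard graded examples. The theorem of Stanley and Watanabe, however, was left without a counterpart. Monomials are of no use here: if a monomial complete intersection has a minimal generator of weight greater than $1$ as an algebra, then it does not have the SLP. Later work has dealt with particular families, such as rings of relative coinvariants \cite{MCIM,AM}.

Monomials also fail in positive characteristic; see \cite{KMRR,LaC} for the classification. For the standard grading, general complete intersections are known to have the SLP in characteristic $2$ \cite{AOPP}. We have not found the corresponding statement for odd characteristic in the literature.

The purpose of this paper is to prove a theorem of Stanley--Watanabe type for all weights and all characteristics. Let $K$ be an infinite field and let
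\[
S=K[x_1,\ldots,x_n],\qquad \deg x_i=w_i,\qquad 1=w_1\le w_2\le\cdots\le w_n,\qquad n\ge2 .
\]
Put $N=n-1$, and let $a_1,\ldots,a_N$ be the numbers $w_2,\ldots,w_n$ divided by their greatest common divisor. If $N\ge2$, put
\begin{equation}\label{eq:data}
m_i=\gcd\{a_j\mid j\ne i\},\quad m=\prod_i m_i,\quad
F=\sum_i(m_i-1)a_i,\quad W=\frac1m\sum_i m_ia_i .
\end{equation}
The number $W$ is an integer. Let $\varepsilon=1$ if $W$ is odd and $\varepsilon=2$ if $W$ is even. We call the weights {\em admissible} if $N=1$ or
\[
F<\varepsilon m .
\]
This holds whenever $n\le3$, whenever $w_2=1$, and whenever every $n-2$ of the numbers $w_2,\ldots,w_n$ have greatest common divisor $1$.

\begin{theorem}\label{main}
There is a positive integer $M$, depending only on the weights, with the following property. Let $d_1\le\cdots\le d_n$ be positive multiples of $M$, let $f_i\in S_{d_i}$ be general, and put $A=S/(f_1,\ldots,f_n)$. Then $x_1$ is a weak Lefschetz element for $A$, and the following conditions are equivalent.
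\begin{itemize}
\item[(i)] $x_1$ is a strong Lefschetz element for $A$.
\item[(ii)] The Hilbert function of $A$ is unimodal.
\item[(iii)] The weights are admissible, or $d_n\ge d_1+\cdots+d_{n-1}$.
\end{itemize}
\end{theorem}

The SLP always implies (ii), so in these degrees the Hilbert function is the only obstruction. Divisibility cannot be replaced by the assumption that the degrees are large (Example~\ref{ex:almkvist}). We do not compute $M$ in general, but with two variables of weight $1$ the result is explicit.

\begin{theorem}\label{explicit}
Suppose that $w_1=w_2=1$, and let $L$ be the least common multiple of the weights. Let $d_1,\ldots,d_n$ be positive multiples of $L$ with
\[
d_n\ge (n-1)L-(w_2+\cdots+w_n).
\]
Then $x_1$ is a strong Lefschetz element for a general complete intersection of these degrees. In particular, for the standard grading, a general complete intersection of arbitrary degrees has the SLP in every characteristic.
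\end{theorem}

Both theorems concern general forms. The conjecture that {\em every} standard graded Artinian complete intersection in characteristic zero has the SLP is not settled here; see \cite{BMMN} for recent progress. For non-standard gradings the analogous statement is false, as the monomial examples show.

The proofs proceed as follows. To treat the power $x_1^k$, we degenerate $S/(x_1^k)$ to a polynomial extension of the coordinate ring of a finite set of thickened points. The degeneration depends on $k$, but the number of points and their thickness stay bounded. We take for $n-1$ of the equations a chain of general binary forms. This splits the problem into pieces which are all symmetric about the same degree. The last equation then acts as an arbitrary function on the thickened points.

Section~2 contains preliminaries. In Section~3 we study chains of binary forms, which take the place of the Clebsch--Gordan decomposition. Section~4 treats thickened points. For reduced points and the standard grading, the method of that section is a familiar way of producing Lefschetz algebras \cite{Ha,Al}. In Section~5 we prove a criterion for arbitrary graded Gorenstein rings and deduce Theorem~\ref{explicit}. For an earlier use of large degrees to obtain Lefschetz-type properties, see \cite{KM}. In Section~6 we verify the numerical hypothesis of the criterion, and in Section~7 we prove Theorem~\ref{main}. Section~8 gives applications and examples.

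\section{General forms and the Lefschetz properties}

A graded algebra means a finitely generated algebra $T=\bigoplus_{i\ge0}T_i$ with $T_0=K$. We write $h_T(i)=\dim T_i$ and $H_T(q)=\sum h_T(i)q^i$. If $T$ is Gorenstein, $a(T)$ denotes the degree of the rational function $H_T$. Factoring out a non-zero-divisor of degree $d$ increases $a(T)$ by $d$. If $T$ is Artinian, $a(T)$ is the socle degree.

\begin{definition}
Let $A$ be a graded Artinian Gorenstein algebra of socle degree $c$, and let $z\in A_1$. We call $z$ a {\em weak Lefschetz element} if every map $\times z:A_{t-1}\to A_t$ has maximal rank, that is, if
\begin{equation}\label{eq:wlp}
\dim (A/zA)_t=\max\{0,\,h_A(t)-h_A(t-1)\}\quad\text{for all }t.
\end{equation}
We call $z$ a {\em strong Lefschetz element} if $\times z^{c-2i}:A_i\to A_{c-i}$ is bijective for $0\le i\le c/2$. The algebra has the SLP if it has such an element.
\end{definition}

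\begin{lemma}\label{lem:slp}
With this notation the following are equivalent.
\begin{enumerate}
\item $z$ is a strong Lefschetz element.
\item $(A/z^kA)_{(c+k)/2}=0$ whenever $1\le k\le c$ and $k\equiv c\pmod 2$.
\item As a graded $K[z]$-module, $A$ is a direct sum of modules $(K[z]/(z^\mu))(-\sigma)$ with $2\sigma+\mu-1=c$.
\end{enumerate}
They imply that $z$ is a weak Lefschetz element and that $h_A$ is unimodal.
\end{lemma}

\begin{proof}
Conditions (1) and (2) are equivalent because $h_A$ is symmetric. The equivalence with (3) is \cite[Lemma 3.3]{HW}. The last assertion follows from (3).
\end{proof}

\begin{notation and remark}\label{rem:open}
Fix degrees $d_1,\ldots,d_n$. A statement holds for {\em general} $f_i\in T_{d_i}$ if it holds on a non-empty Zariski open subset of $\bigoplus_i T_{d_i}$. The vanishing of $T/(f_1,\ldots,f_n)$ in a given degree is an open condition. So is being a system of parameters. If $T$ is Gorenstein, the two Lefschetz conditions on a fixed $z\in T_1$ are open among systems of parameters.

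Since $K$ is infinite, such an open set is non-empty as soon as it is non-empty over an extension field. {\em From now on we therefore assume that $K$ is algebraically closed, and we enlarge it when convenient.}

We say that $T$ {\em can be killed in degree $t$} if $(T/(f_1,\ldots,f_n))_t=0$ for some, equivalently for general, $f_i\in T_{d_i}$. This property passes to graded quotient algebras.
\end{notation and remark}

The next lemma plays the role of \cite[Theorem 4.6]{HW}. The associated graded ring is given the grading inherited from $T$.

\begin{lemma}\label{lem:gr}
Let $\fa\subset T$ be a proper homogeneous ideal. If $\Gr_\fa(T)$ can be killed in degree $t$, then so can $T$.
\end{lemma}

\begin{proof}
Let $\mathcal R=\bigoplus_{i\in\mathbb Z}\fa^i\tau^{-i}$ be the extended Rees algebra, with $\deg\tau=0$. Each $\mathcal R_t$ is a finite $K[\tau]$-module. We have $\mathcal R/(\tau)=\Gr_\fa(T)$, and $\mathcal R/(\tau-\theta)\cong T$ for $\theta\in K^*$. Lift to $\mathcal R$ forms $f_i$ which kill $\Gr_\fa(T)$ in degree $t$. The $K[\tau]$-module $(\mathcal R/(f_1,\ldots,f_n))_t$ has zero fiber at $\tau=0$. Hence it has zero fiber at some $\theta\ne0$.
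\end{proof}

\section{Chains of general binary forms}

In this section all variables have degree one. In positive characteristic the SLP is not preserved by tensor products. The following proposition is a substitute.

\begin{proposition}\label{prop:chain}
Let $e,D_1,\ldots,D_s$ be positive integers, and let $G_i$ be a general binary form of degree $D_i$. Then
\[
C_e=K[u_0,\ldots,u_s]\big/\big(u_0^e,\ G_1(u_0,u_1),\ \ldots,\ G_s(u_{s-1},u_s)\big)
\]
is a complete intersection for which $u_s$ is a strong Lefschetz element. Equivalently, $C_e$ is a direct sum of graded $K[u_s]$-modules $(K[u_s]/(u_s^\mu))(-\sigma)$ with
\begin{equation}\label{eq:chain}
2\sigma+\mu=e+\sum_{i=1}^s(D_i-1).
\end{equation}
\end{proposition}

We begin with the case of two variables.

\begin{lemma}\label{lem:binary}
If $G$ is a general binary form of degree $D$, then $v$ is a strong Lefschetz element for $K[u,v]/(u^e,G)$.
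\end{lemma}

\begin{proof}
Let $k\ge1$ and $2t=e+D-2+k$, and put $E=K[u,v]/(u^e,v^k)$. By Lemma~\ref{lem:slp} and Remark~\ref{rem:open}, it suffices to find one $G$, which may depend on $k$, with $GE_{t-D}=E_t$.

The socle degree of $E$ is $2t-D$, so $E_{t-D}$ and $E_t$ have the same dimension. In each of them, the exponents of $u$ in the non-zero monomials form an interval. If these intervals are non-empty, the second is the translate of the first by
\[
\nu=\max\{0,t-k+1\}-\max\{0,t-D-k+1\}.
\]
Since $0\le\nu\le D$, we may take $G=u^\nu v^{D-\nu}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
We use induction on $s$, the case $s=0$ being clear. Let $C'$ be the algebra in $u_0,\ldots,u_{s-1}$ defined by the first $s$ equations. Write $C'=\bigoplus(K[u_{s-1}]/(u_{s-1}^{\mu'}))(-\sigma')$, where $2\sigma'+\mu'=e+\sum_{i<s}(D_i-1)$. Then
\[
C_e=C'\otimes_{K[u_{s-1}]}K[u_{s-1},u_s]/(G_s)
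=\bigoplus\big(K[u_{s-1},u_s]/(u_{s-1}^{\mu'},G_s)\big)(-\sigma').
\]
Choose $G_s$ so that Lemma~\ref{lem:binary} holds for all the finitely many $\mu'$. Each summand then splits into cyclic $K[u_s]$-modules with $2\sigma+\mu=2\sigma'+\mu'+D_s-1$, as required.
\end{proof}

This already proves the last assertion of Theorem~\ref{explicit}.

\section{General forms on thickened points}

\begin{definition and remark}\label{def:points}
Let $X$ be a finite set and $K^X$ the algebra of functions on $X$. A {\em point algebra} is a one-dimensional graded Gorenstein subalgebra
\[
B=\bigoplus_j V_jx^j\subset K^X[x],\qquad \deg x=1,
\]
such that $V_j=K^X$ for all large $j$. We put $V_j=0$ for $j<0$. A homogeneous element of $B$ is a non-zero-divisor exactly when the corresponding function on $X$ has no zero.

Put $a=a(B)$. The local cohomology module $H^1_{B_+}(B)$ is $K^X[x,x^{-1}]/B$. By graded local duality \cite[Section 3.6]{BH}, the space $K^X/V_a$ has dimension one, and the pairings $V_j\times K^X/V_{a-j}\to K^X/V_a$ are perfect. Thus there are scalars $\omega_p$ such that
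\begin{equation}\label{eq:dual}
V_j^\perp=V_{a-j}\quad\text{with respect to}\quad (\xi,\zeta)\mapsto\sum_{p\in X}\omega_p\,\xi(p)\zeta(p).
\end{equation}
Taking $j$ large shows that all $\omega_p$ are non-zero. In particular $h_B(j)+h_B(a-j)=|X|$, and $V_j=K^X$ for $j>a$.

We write $V_j\preceq V_{j'}$ if for some, equivalently for general, $\varphi\in K^X$ the pairing $\sum_p\varphi(p)\xi(p)\zeta(p)$ induces an injection $V_j\to V_{j'}^*$.
\end{definition and remark}

The following proposition is the key to the proof of Theorem~\ref{criterion}.

\begin{proposition}\label{prop:core}
Let $B$ be a point algebra, put $a=a(B)$, and let $v\in B_e$ be a non-zero-divisor. Let $z$ be a variable of degree one. Let $\rho\ge1$, $d\ge a+\rho$ and
\[
2t=a+\rho-1+e+d .
\]
If $\rho\ge2$, assume that $V_j\preceq V_{j'}$ whenever $j<j'$ and $j+j'=a+e-d$. Then
\[
\big(B[z]/(z^\rho,v,g)\big)_t=0\quad\text{for general } g\in B[z]_d .
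\]
\end{proposition}

\begin{proof}
Put $\cO=K^X[z]/(z^\rho)$. By setting $x=1$ we identify $(B[z]/(z^\rho))_j$ with
\[
U_j=\bigoplus_{i=0}^{\rho-1}V_{j-i}z^i\subset\cO .
\]
Since $d\ge a+\rho$, we have $U_d=\cO$. As $v$ is a unit of $\cO$, we may write $g=v\varphi$ with $\varphi\in\cO$ arbitrary. Put $u=t-d$ and $u'=t-e$, so that $u+u'=a+\rho-1$. It suffices to find $\varphi$ with $\varphi U_u+U_{u'}=\cO$.

For $\xi,\zeta\in\cO$, let $\langle\xi,\zeta\rangle$ be the coefficient of $z^{\rho-1}$ in $\sum_p\omega_p\xi(p)\zeta(p)$. This pairing is perfect, and \eqref{eq:dual} gives $U_{u'}^\perp=U_u$. So we have to find $\varphi$ for which the symmetric form
\[
b_\varphi(\xi,\zeta)=\langle\varphi\xi,\zeta\rangle
\]
is non-degenerate on $U_u$.

Take $\varphi=\sum\varphi_iz^i$ general. In particular, $b_\varphi$ has the largest possible rank on $U_u$. Suppose that $\xi\ne0$ lies in its radical. We claim that $\xi^2=0$. Let $U'$ be a complement of the radical in $U_u$, and let $\psi\in\cO$. On $U'\oplus K\xi$ the form $b_{\varphi+\tau\psi}$ has determinant
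\[
\tau\,\langle\psi,\xi^2\rangle\det(b_\varphi|_{U'})+(\text{terms divisible by }\tau^2).
\]
This polynomial in $\tau$ vanishes identically, by maximality of the rank. Since $b_\varphi$ is non-degenerate on $U'$, we get $\langle\psi,\xi^2\rangle=0$ for all $\psi$. This proves the claim.

Write $\xi=\xi_iz^i+(\text{higher powers of }z)$ with $0\ne\xi_i\in V_{u-i}$. The algebra $K^X$ is reduced, so $\xi^2=0$ forces $2i\ge\rho$. This is impossible if $\rho=1$. Otherwise put $i'=\rho-1-i<i$. For every $\zeta\in V_{u-i'}$ we have
\[
0=b_\varphi(\xi,\zeta z^{i'})=\sum_p\omega_p\varphi_0(p)\xi_i(p)\zeta(p).
\]
The indices $j=u-i$ and $j'=u-i'$ satisfy $0\le j<j'$ and $j+j'=a+e-d$. There are only finitely many such pairs, and $\varphi_0$ is general. Hence the displayed equation contradicts $V_j\preceq V_{j'}$.
\end{proof}

We next give two ways of checking the relation $\preceq$. Both rest on one observation. Suppose that $P\subset X$ is such that the restriction $V_j\to K^P$ is bijective and $V_{j'}\to K^P$ is surjective. Then $V_j\preceq V_{j'}$, as we see by taking for $\varphi$ the characteristic function of $P$.

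\begin{lemma}\label{lem:linear}
If a point algebra has a non-zero-divisor of degree one, then $V_j\preceq V_{j'}$ for all $j\le j'$.
\end{lemma}

\begin{proof}
After rescaling $x$ at each point we may assume that the non-zero-divisor is $x$. Then $V_j\subset V_{j'}$, and any $P$ for which $V_j\to K^P$ is bijective will do.
\end{proof}

Let $T$ be a graded algebra. We call $L$ {\em very ample for $T$} if $\bigoplus_iT_{iL}$ is generated by $T_L$. Every sufficiently divisible $L$ is very ample.

\begin{lemma}\label{lem:generic}
Let $T$ be a graded Gorenstein domain of dimension $N\ge1$ whose non-zero homogeneous elements have degrees with greatest common divisor $1$. Let $L$ be very ample for $T$. After enlarging $K$, there is a regular sequence $y_1,\ldots,y_{N-1},v$ in $T_L$ such that $B=T/(y_1,\ldots,y_{N-1})$ is a point algebra in which
\[
h_B(j)\le h_B(j')\quad\text{implies}\quad V_j\preceq V_{j'} .
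\]
\end{lemma}

\begin{proof}
Choose non-zero forms $r,s$ with $\deg r-\deg s=1$. Then $T_{rs}$ is a Laurent polynomial ring in $x=r/s$ over its part of degree zero.

Let $y_1,\ldots,y_{N-1}$ be forms of degree $L$ with independent indeterminate coefficients. Let $K'$ be the field generated over $K$ by these coefficients, and form $B$ over the algebraic closure $\overline{K'}$. By Bertini's theorem, $X=\Proj B$ is a reduced finite set on which $rs$ has no zero. Since $B$ is Cohen--Macaulay, it embeds in $B_{rs}=\overline{K'}{}^X[x,x^{-1}]$, with equality in large degrees. Thus $B$ is a point algebra. Let $v$ be a form of degree $L$ with no zero on $X$.

The variety of all $(p,y_1,\ldots,y_{N-1})$ with $y_i(p)=0$ is a vector bundle over $\Proj T$, so it is irreducible. Hence $\operatorname{Aut}(\overline{K'}/K')$ induces a transitive permutation group $\Gamma$ on $X$.

For $P\subset X$, let $r_j(P)$ be the rank of $V_j\to K^P$. This is the Hilbert function of $P$ in degree $j$, so it is $\Gamma$-invariant. It is also the rank function of a matroid on $X$. If $Q$ is a basis of this matroid, so is $\gamma Q$ for every $\gamma\in\Gamma$. Averaging $r_j(P)\ge|P\cap\gamma Q|$ over $\Gamma$ gives
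\[
r_j(P)\ge h_B(j)\,|P|/|X| .
\]
If $h_B(j)\le h_B(j')$, it follows that $r_j(P)+r_{j'}(X\setminus P)\ge h_B(j)$ for all $P$. By Edmonds' matroid intersection theorem \cite{Ed}, the minimum of the left-hand side is the largest size of a set independent in both matroids. So there is such a set of size $h_B(j)$, and the observation above applies to it.
\end{proof}

\section{General Artinian reductions of a graded Gorenstein algebra}

In this section $S$ need not be a polynomial ring.

\begin{theorem}\label{criterion}
Let $S$ be a graded Gorenstein algebra of dimension $n\ge2$. Let $z,y_1,\ldots,y_{n-2},v$ be a regular sequence with $\deg z=1$ and $\deg y_i=\deg v=L$. Assume that $B=S/(z,y_1,\ldots,y_{n-2})$ is a point algebra and that
\[
V_j\preceq V_{j'}\quad\text{whenever}\quad j<j'\ \text{ and }\ j+j'\equiv a(B)\pmod L .
\]
Let $d_1,\ldots,d_n$ be positive multiples of $L$ with $d_n\ge a(B)+L$. Then $z$ is a strong Lefschetz element for $S/(f_1,\ldots,f_n)$, where the $f_i\in S_{d_i}$ are general.
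\end{theorem}

\begin{proof}
Suitable powers of $z,y_1,\ldots,y_{n-2},v$ form a system of parameters of the given degrees, so general $f_i$ do as well. Put $D_i=d_i/L$. The socle degree of the quotient is $c=a(S)+\sum d_i$, and
\begin{equation}\label{eq:aB}
a(B)=a(S)+1+(n-2)L .
\end{equation}
Fix $k$ with $1\le k\le c$ and $k\equiv c\pmod2$, and put $t=(c+k)/2$. By Lemma~\ref{lem:slp} and Remark~\ref{rem:open}, it suffices to show that $S/(z^k)$ can be killed in degree $t$.
\medskip

\noindent{\em Step 1: Degeneration.}
Let $Y=(Y_1,\ldots,Y_{n-2})$ and $Z$ be variables of degree $L$. The associated graded ring of $S/(z^k)$ with respect to $(z,y_1,\ldots,y_{n-2})$ is a quotient of $B[z,Y]/(z^k)$.

Write $k=\nu L+r$ with $1\le r\le L$. The associated graded ring of $B[z,Y]/(z^k)$ with respect to $(z^L)$ is a quotient of $B[Y]\otimes\Lambda$, where
\[
\Lambda=K[z,Z]/(z^L,\ z^rZ^\nu,\ Z^{\nu+1}).
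\]
By Lemma~\ref{lem:gr} it suffices to kill $B[Y]\otimes\Lambda$ in degree $t$.

There is an exact sequence of graded $K[z,Z]$-modules
\[
0\to\big(K[z,Z]/(z^{L-r},Z^\nu)\big)(-r)\to\Lambda\to K[z,Z]/(z^r,Z^{\nu+1})\to0 .
\]
Each non-zero outer term has the form $\Lambda'=(K[z,Z]/(z^\rho,Z^e))(-\kappa)$, where $1\le\rho\le L$, $e\ge1$ and
\begin{equation}\label{eq:piece}
2\kappa+\rho+L(e-1)=k .
\end{equation}
It is enough to find $f_1,\ldots,f_n\in B[z,Z,Y]$ such that, for both of these terms,
\begin{equation}\label{eq:module}
(B[Y]\otimes\Lambda')/(f_1,\ldots,f_n)(B[Y]\otimes\Lambda')
\end{equation}
vanishes in degree $t$.
\medskip

\noindent{\em Step 2: The first $n-1$ equations.}
Put $(u_0,\ldots,u_{n-1})=(Z,Y_1,\ldots,Y_{n-2},v)$. We take
\[
f_i=G_i(u_{i-1},u_i)\quad(1\le i\le n-1),\qquad f_n=g\in B[z]_{d_n},
\]
where $G_i$ is a general binary form of degree $D_i$ and $g$ is general. Let $C_e$ be the algebra of Proposition~\ref{prop:chain} with $s=n-1$ and all degrees multiplied by $L$. Then \eqref{eq:module} is
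\[
\big((B[z]/(z^\rho,g))\otimes_{K[v]}C_e\big)(-\kappa).
\]
By that proposition it is a direct sum of finitely many modules
\begin{equation}\label{eq:summand}
\big(B[z]/(z^\rho,v^\mu,g)\big)(-\kappa-L\sigma),\qquad 2\sigma+\mu=e+\sum_{i<n}(D_i-1).
\end{equation}

\noindent{\em Step 3: The last equation.}
Fix a summand \eqref{eq:summand} and put $t'=t-\kappa-L\sigma$. From \eqref{eq:piece}, \eqref{eq:summand} and \eqref{eq:aB} we obtain
\[
2t'=c+\rho+L\mu-L-\sum_{i<n}(d_i-L)=a(B)+\rho-1+L\mu+d_n .
\]
Moreover $d_n\ge a(B)+\rho$ and $a(B)+L\mu-d_n\equiv a(B)\pmod L$. Proposition~\ref{prop:core}, applied to the non-zero-divisor $v^\mu$, shows that $B[z]/(z^\rho,v^\mu,g)$ vanishes in degree $t'$. A general $g$ has this property for all the summands at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
Choose distinct elements $\theta_1,\theta_2,\ldots$ of $K$. Put $z=x_1$, $v=x_2^L$ and
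\[
y_{i-2}=\prod_{\nu=1}^{L/w_i}(x_i-\theta_\nu x_2^{w_i})\qquad(3\le i\le n).
\]
Let $B=S/(z,y_1,\ldots,y_{n-2})$. Then $x_2$ is a non-zero-divisor on $B$, and $B/(x_2-1)$ is the coordinate ring of a reduced grid. So $B$ is a point algebra, with $a(B)=(n-2)L-(w_2+\cdots+w_n)$. Now apply Lemma~\ref{lem:linear} and Theorem~\ref{criterion}. For the standard grading, the conditions on the $d_i$ are vacuous.
\end{proof}

\begin{corollary}\label{cor:twoforms}
Let $S$ be a graded Gorenstein algebra of dimension $n\ge2$. Let $z,x\in S_1$ be a regular sequence such that $T=S/zS$ is reduced, and let $L$ be very ample for $T$. Let $d_1,\ldots,d_n$ be positive multiples of $L$ with $d_n\ge a(T)+(n-1)L$. Then $z$ is a strong Lefschetz element for the quotient of $S$ by general forms of these degrees.
\end{corollary}

\begin{proof}
By Bertini's theorem, $n-2$ general forms of degree $L$ cut out on $\Proj T$ a reduced finite set on which $x$ has no zero. They therefore define a point algebra on which $x$ is a non-zero-divisor. Apply Lemma~\ref{lem:linear} and Theorem~\ref{criterion} with $v=x^L$.
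\end{proof}

If there is only one linear form, a numerical condition remains.

\begin{corollary}\label{cor:numerical}
Let $S$ be a graded Gorenstein algebra of dimension $n\ge2$ and let $z\in S_1$ be a non-zero-divisor. Suppose that $T=S/zS$ and $L$ satisfy the hypotheses of Lemma~\ref{lem:generic}. Define $h$ by $\sum h(j)q^j=(1-q^L)^{n-2}H_T(q)$, and assume that
\begin{equation}\label{eq:mono}
h(j)\le h(j')\quad\text{whenever}\quad j\le j'\ \text{ and }\ j+j'\equiv a(T)\pmod L .
\end{equation}
Let $d_1,\ldots,d_n$ be positive multiples of $L$ with $d_n\ge a(T)+(n-1)L$. Then $z$ is a strong Lefschetz element for the quotient of $S$ by general forms of these degrees.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:generic} and Theorem~\ref{criterion}.
\end{proof}

\section{Hilbert functions of points in a weighted projective space}

\begin{notation and remark}\label{not:eta}
Let $b_1,\ldots,b_N$, with $N\ge2$, be {\em well formed} weights. This means that every $N-1$ of them have greatest common divisor $1$. Put $W=\sum b_i$. Let $\ell$ be a common multiple of the $b_i$ which is very ample for the polynomial ring with these weights. Define
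\[
\sum_j\eta(j)q^j=\frac{(1-q^\ell)^{N-1}}{\prod_i(1-q^{b_i})},\qquad
\alpha=(N-1)\ell-W,\qquad \delta=\frac{\ell^{N-1}}{\prod_i b_i}.
\]
By Lemma~\ref{lem:generic}, $\eta$ is the Hilbert function of a point algebra with $a$-invariant $\alpha$ and with $\delta$ points. Hence $\eta\ge0$ and
\begin{equation}\label{eq:etasym}
\eta(j)+\eta(\alpha-j)=\delta\quad\text{for all }j\in\mathbb Z.
\end{equation}
\end{notation and remark}

The function $\eta$ need not be increasing; for instance $\eta(1)<\eta(0)$ if no $b_i$ equals $1$. The next lemma shows that the congruence in \eqref{eq:mono} avoids these irregularities.

\begin{lemma}\label{lem:eta}
There is a constant $C\ge0$ such that the following hold for all sufficiently large $\ell$ as above.
\begin{enumerate}
\item If $N\ge3$, then $\eta$ is strictly increasing on $[C,\alpha-C]$.
\item $\eta(j)\le\eta(j')$ whenever $j\le j'$ and $j+j'\equiv-W\pmod\ell$.
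\end{enumerate}
\end{lemma}

\begin{proof}
If $N=2$, then $b_1=b_2=1$ and $\eta$ is non-decreasing. Assume that $N\ge3$.

(1) Let $\sum p(j)q^j=1/\prod(1-q^{b_i})$, and put $p'(j)=p(j)-p(j-1)$. The generating function of $p'$ has a pole of order $N-1$ at $1$. Since the weights are well formed, its other poles have order at most $N-2$. Thus
\[
p'(j)=c_0\,j_+^{N-2}+O\big((1+|j|)^{N-3}\big),\qquad c_0>0,
\]
where $j_+=\max\{j,0\}$ (compare \cite{BE}). Choose an integer $C$ with $p'(j)>0$ for $j>C$.

Put $\eta'(j)=\eta(j)-\eta(j-1)$. For $C<j<\ell$ we have $\eta'(j)=p'(j)>0$. Uniformly for $0\le j\le(N-1)\ell$ we have
\[
\eta'(j)=\sum_\nu(-1)^\nu\binom{N-1}{\nu}p'(j-\nu\ell)=c_0\,\ell^{N-2}\beta(j/\ell)+O(\ell^{N-3}),
\]
where $\beta(s)=\sum_\nu(-1)^\nu\binom{N-1}{\nu}(s-\nu)_+^{N-2}$. The function $\beta/(N-2)!$ is the convolution of $N-1$ copies of the characteristic function of $[0,1]$. So $\beta$ is continuous and positive on $(0,N-1)$. For large $\ell$ it follows that $\eta'(j)>0$ when $\ell/2\le j\le(N-1)\ell/2$.

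We have shown that $\eta'(j)>0$ for $C<j\le(\alpha+1)/2$. By \eqref{eq:etasym} we have $\eta'(j)=\eta'(\alpha+1-j)$, and (1) follows.

(2) Replacing $(j,j')$ by $(\alpha-j',\alpha-j)$ changes neither the hypothesis nor the conclusion. So we may assume that $j+j'\le\alpha$. If $j<0$, there is nothing to prove. If $j\ge C$, then $j'\le\alpha-C$ and (1) applies.

Let $0\le j<C$. Then $\eta(j)\le p_0$, where $p_0=\max_{i\le C}p(i)$ does not depend on $\ell$. The congruence forces $j+j'\ge\ell-W$, so $j'\ge\ell/2$ when $\ell$ is large. If $j'\le\alpha-C$, then $\eta(j')\ge p(\lfloor\ell/2\rfloor)$ by (1). Otherwise $\eta(j')\ge\delta-p_0$ by \eqref{eq:etasym}. Both bounds exceed $p_0$ for large $\ell$.
\end{proof}

The following lemma will be used to detect the failure of unimodality.

\begin{lemma}\label{lem:negative}
Let $N\ge3$, and let $\ell$ as in Notation~\ref{not:eta} be even and sufficiently large. Let $\varepsilon\in\{1,2\}$ be congruent to $W$ modulo $2$. Let $D_1\le\cdots\le D_{N+1}$ be positive multiples of $N$ with $D_{N+1}<D_1+\cdots+D_N$. Then the coefficient of $q^J$ in
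\[
\Theta(q)=\frac{\prod_{i=1}^{N+1}(1-q^{\ell D_i})}{\prod_{i=1}^N(1-q^{b_i})},
\qquad\text{where}\quad J=\frac12\Big(\ell\sum_{i=1}^{N+1} D_i-W+\varepsilon\Big),
\]
is negative.
\end{lemma}

\begin{proof}
Put $D=D_{N+1}$, $s=q^\ell$ and $[\mu]=1+s+\cdots+s^{\mu-1}$. Repeated use of the identity $[\mu][\mu']=\sum_{0\le i<\min\{\mu,\mu'\}}s^i[\mu+\mu'-1-2i]$ gives
\[
\prod_{i=1}^N[D_i]=\sum_\mu n_\mu s^{\sigma_\mu}[\mu],\qquad n_\mu\ge0,\qquad 2\sigma_\mu+\mu=\sum_{i=1}^ND_i-N+1 .
\]
By induction on the number of factors, the $\mu$ with $n_\mu>0$ form an arithmetic progression with difference $2$. Its least term is at most $D_N\le D$. Its greatest term is $\sum_{i\le N}D_i-N+1$, which exceeds $D$ because all the $D_i$ are multiples of $N$. Hence
\begin{equation}\label{eq:near}
n_\mu>0\quad\text{for some $\mu$ with }|\mu-D|\le1 .
\end{equation}

For $\nu\ge0$ put
\[
\lambda(\nu)=\eta\Big(\frac{\alpha-\nu\ell+\varepsilon}2\Big)-\eta\Big(\frac{\alpha-\nu\ell-\varepsilon}2\Big).
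\]
By Lemma~\ref{lem:eta}\,(2) we have $\lambda(\nu)\ge0$. By Lemma~\ref{lem:eta}\,(1), $\lambda(0)$ and $\lambda(1)$ are positive. For $\nu\ge N$ both arguments are negative, so $\lambda(\nu)=0$. Moreover \eqref{eq:etasym} gives
\[
\eta\Big(\frac{\alpha+\nu\ell+\varepsilon}2\Big)+\eta\Big(\frac{\alpha-\nu\ell+\varepsilon}2\Big)=\delta+\lambda(\nu).
\]
Now
\[
\Theta(q)=\sum_\mu n_\mu s^{\sigma_\mu}(1-s^\mu)(1-s^D)\sum_j\eta(j)q^j ,
\]
and $J-\ell\sigma_\mu=(\alpha+(\mu+D)\ell+\varepsilon)/2$. Therefore the coefficient of $q^J$ is
\[
\sum_\mu n_\mu\big(\lambda(\mu+D)-\lambda(|\mu-D|)\big)=-\sum_\mu n_\mu\lambda(|\mu-D|).
\]
This is negative by \eqref{eq:near}.
\end{proof}

\section{Complete intersections with arbitrary weights}

We return to the notation of the introduction. We shall use the usual passage to well formed weights (see \cite{Do}).

\begin{notation and remark}\label{not:wf}
Let $N\ge2$, and let $T=K[t_1,\ldots,t_N]$ with $\deg t_i=a_i$ and $\gcd(a_1,\ldots,a_N)=1$. The numbers $m_i$ of \eqref{eq:data} are pairwise coprime, $m_i$ is prime to $a_i$, and $m/m_i$ divides $a_i$. So the numbers $b_i=m_ia_i/m$ are integers with sum $W$. They are well formed. Indeed, if a prime $\pi$ divided $b_j$ for all $j\ne i$, then $\pi m_i$ would divide $a_j$ for all $j\ne i$.

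Put $T'=K[t_1^{m_1},\ldots,t_N^{m_N}]$. Its generators have degrees $mb_i$, and
\begin{equation}\label{eq:decomp}
T=\bigoplus_\gamma t^\gamma T'\qquad(0\le\gamma_i<m_i).
\end{equation}
The degrees $|\gamma|=\sum\gamma_ia_i$ lie between $0$ and $F$. They represent every residue class modulo $m$ exactly once. Finally
\begin{equation}\label{eq:aT}
a(T)=-\sum a_i=F-mW .
\end{equation}
If $N=2$, then $W=2$ and $F<2m$, so the weights are admissible.
\end{notation and remark}

\begin{proof}[Proof of Theorem~\ref{main}]
{\em Step 1: Normalization and choice of $M$.}
Let $g=\gcd(w_2,\ldots,w_n)$. After division of all degrees by $g$, the subring $S^\circ=K[x_1^g,x_2,\ldots,x_n]$ has weights $1,a_1,\ldots,a_N$. Suppose that $f_1,\ldots,f_n\in S^\circ$ define a complete intersection $A^\circ$. Then $A=S/(f_1,\ldots,f_n)S$ equals $A^\circ\otimes_{K[x_1^g]}K[x_1]$. Thus $h_A(t)=h_{A^\circ}(\lfloor t/g\rfloor)$, and $h_A$ is unimodal exactly when $h_{A^\circ}$ is. A cyclic summand of $A^\circ$ with shift $\sigma$ and length $\mu$ gives one of $A$ with shift $g\sigma$ and length $g\mu$. By \eqref{eq:wlp} and Lemma~\ref{lem:slp}\,(3), both Lefschetz conditions pass from $A^\circ$ to $A$. Since (i) always implies (ii), it suffices to treat the case $g=1$.

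If $N=1$, the grading is now standard and Theorem~\ref{explicit} applies. Let $N\ge2$. Write $z=x_1$ and $S=T[z]$, with $T$ as in Notation~\ref{not:wf}. Choose an even $\ell$ as in Notation~\ref{not:eta} for the weights $b_i$, large enough for Lemma~\ref{lem:eta} and, if $N\ge3$, for Lemma~\ref{lem:negative}. Put
\[
L=m\ell,\qquad M=NL .
\]
The elements of $T$ of degree divisible by $m$ lie in $T'$, so $L$ is very ample for $T$. Let $d_i=LD_i$ be multiples of $M$. Then $d_n\ge NL>a(T)+(n-1)L$.
\medskip

\noindent{\em Step 2: The weak Lefschetz property.}
Consider the polynomial ring with weights $1,b_1,\ldots,b_N$ and the degrees $\ell D_i$. By Lemma~\ref{lem:eta}\,(2) and Corollary~\ref{cor:numerical}, the first variable is a strong Lefschetz element for a general complete intersection of these degrees. Set that variable equal to zero and use \eqref{eq:wlp}. We obtain forms $\bar f_i\in T'_{d_i}$ such that $\dim(T'/(\bar f_1,\ldots,\bar f_n))_t$ is the positive part of the coefficient of $q^t$ in $H_{T'}(q)\prod(1-q^{d_i})$, for every $t$.

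The summands in \eqref{eq:decomp} lie in distinct residue classes of degrees. Hence the same statement holds with $T$ in place of $T'$. For general $f_i\in S_{d_i}$, semicontinuity now gives
\[
\dim(A/zA)_t\le\max\{0,\,h_A(t)-h_A(t-1)\},
\]
because $(1-q)H_A(q)=H_T(q)\prod(1-q^{d_i})$. The opposite inequality always holds. So $z$ is a weak Lefschetz element.
\medskip

\noindent{\em Step 3: Admissible weights imply} (i).
We check \eqref{eq:mono} for $T$ and $L$. By \eqref{eq:decomp} we have $h(|\gamma|+mJ)=\eta(J)$ for all $J\in\mathbb Z$. Let
\[
j=|\gamma|+mJ\ \le\ j'=|\gamma'|+mJ',\qquad j+j'\equiv F-mW\pmod{m\ell}.
\]
Reduction modulo $m$ shows that $\gamma'_i=m_i-1-\gamma_i$. Hence $|\gamma|+|\gamma'|=F$ and $J+J'\equiv-W\pmod\ell$. Since $\ell$ is even, $J-J'\equiv\varepsilon\pmod2$. On the other hand,
\[
m(J-J')\le|\gamma'|-|\gamma|\le F<\varepsilon m .
\]
It follows that $J\le J'$, and Lemma~\ref{lem:eta}\,(2) gives $h(j)\le h(j')$. Now (i) follows from Corollary~\ref{cor:numerical}.
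\medskip

\noindent{\em Step 4: The inequality $d_n\ge d_1+\cdots+d_{n-1}$ implies} (i).
With distinct $\theta_\nu\in K$, put $f_i=\prod_{\nu=1}^{d_i/a_i}(t_i-\theta_\nu z^{a_i})$ for $i\le N$. Then $B=S/(f_1,\ldots,f_N)$ is a point algebra, $z$ is a non-zero-divisor on it, and $a(B)<d_n$. Apply Proposition~\ref{prop:core} with $\rho=1$ and with the non-zero-divisors $x_1^k$. It shows that $B/(f_n)$ satisfies Lemma~\ref{lem:slp}\,(2) for general $f_n$. By Remark~\ref{rem:open}, (i) holds.
\medskip

\noindent{\em Step 5:} (ii) {\em implies} (iii).
Suppose that $F\ge\varepsilon m$ and $d_n<d_1+\cdots+d_{n-1}$. Then $N\ge3$. Let $\Theta$ and $J$ be as in Lemma~\ref{lem:negative}. By \eqref{eq:decomp},
\[
(1-q)H_A(q)=\sum_\gamma q^{|\gamma|}\,\Theta(q^m).
\]
Only $\gamma=0$ contributes in degree $t=mJ$, so $h_A(t)<h_A(t-1)$. The socle degree of $A$ is $c=\sum d_i-1-\sum a_i$. By \eqref{eq:aT},
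\[
2t=\sum d_i-mW+\varepsilon m=c+1-F+\varepsilon m\le c+1 .
\]
Since $h_A$ is symmetric about $c/2$, it is not unimodal.

We have proved (iii)$\Rightarrow$(i) and (ii)$\Rightarrow$(iii). The implication (i)$\Rightarrow$(ii) is part of Lemma~\ref{lem:slp}.
\end{proof}

\section{Applications and examples}

Fr\"oberg \cite{Fr} conjectured a formula for the Hilbert series of an ideal generated by general forms. For $N+1$ forms in $N$ variables in characteristic zero, it follows from Stanley's theorem. We obtain it in every characteristic, together with a version for all weights.

\begin{corollary}\label{cor:froberg}
Let $T$ be a polynomial ring in $N$ variables of arbitrary positive weights over an infinite field. Let $f_0,\ldots,f_N$ be general forms of degrees $d_0,\ldots,d_N$. Assume that the grading is standard or that the $d_i$ are sufficiently divisible. Write
\[
H_T(q)\prod_{i=0}^N(1-q^{d_i})=\sum_te_tq^t .
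\]
Then $\dim(T/(f_0,\ldots,f_N))_t=\max\{0,e_t\}$ for every $t$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{explicit} or Theorem~\ref{main} to $T[z]$ with $\deg z=1$, and use \eqref{eq:wlp}.
\end{proof}

Next we turn to the ring which motivated \cite{HW}. Let $R=K[X_1,\ldots,X_n]$ have the standard grading. Let $S=K[e_1,\ldots,e_n]$ be the subring generated by the elementary symmetric polynomials.

\begin{corollary}\label{cor:symmetric}
Let $f_1,\ldots,f_n$ be general symmetric forms of sufficiently divisible degrees. Then $e_1$ is a strong Lefschetz element for $S/(f_1,\ldots,f_n)S$. If $K$ has characteristic zero, then $R/(f_1,\ldots,f_n)R$ has the SLP as well.
\end{corollary}

\begin{proof}
The weights $1,2,\ldots,n$ are admissible. This is automatic for $n\le3$. For $n=4$ we have $m=2$, $W=6$ and $F=3<4$. For $n\ge5$ we have $m=1$ and $F=0$. So the first assertion follows from Theorem~\ref{main}.

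The algebra $R/(f_1,\ldots,f_n)R$ is a finite free extension of $S/(f_1,\ldots,f_n)S$. Its fiber is $R/(e_1,\ldots,e_n)$, which has the SLP in characteristic zero (see \cite[Section 7]{HW}). By \cite[Theorem 6.1]{HW}, in characteristic zero a finite free graded extension has the SLP if its base and its fiber do.
\end{proof}

\begin{example}
The weights $1,2,2,3$ are not admissible, since $m=2$, $W=5$ and $F=3$. Thus, for all sufficiently divisible $d$, no complete intersection of four forms of degree $d$ has the SLP. The phenomenon is already visible for $d=12$. The socle degree is then $40$, and $h_A(20)-h_A(19)=26-4\cdot7=-2$. By contrast, all weights $1,w_2,w_3$ in three variables are admissible.
\end{example}

\begin{example}\label{ex:almkvist}
Without divisibility, (ii) does not imply (i) in Theorem~\ref{main}, even in large degrees. Let $n=2k$, let the weights be $1,2,\ldots,n$, and let $r\ge3$ be odd. Let $A$ be any complete intersection of degrees $r,2r,\ldots,nr$. One example is the algebra $S/(e_i(X_1^r,\ldots,X_n^r)\mid 1\le i\le n)$ studied in \cite{MCIM,AM}. The Hilbert series of $A$ is
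\[
\prod_{i=1}^n\frac{1-q^{ri}}{1-q^i}.
\]
It is unimodal for $n\ge11$, as conjectured by Almkvist and proved by Mao, Shi and Zhu \cite{MSZ}.

Set the variables of odd weight equal to zero. The equations of odd degree vanish. What remains is a complete intersection with weights $2,4,\ldots,2k$ and degrees $2r,4r,\ldots,2kr$. It is a quotient of $A/A_1A$, and its socle degree is $(r-1)k(k+1)$. The socle degree of $A$ is $c=(r-1)k(2k+1)$. So $A/A_1A$ is non-zero in a degree greater than $c/2$, and $A$ does not have the SLP.
\end{example}

\end{document}
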